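\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aH}{\alpha_{\mathcal H}}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of the quantitative Talenti comparison principle\\ for the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Porricelli and Salerno recently bounded the deficit in the Talenti-Tso comparison principle for the Monge-Amp\`ere equation from below by the power $n(n+2)$ of the Hausdorff asymmetry of the domain. We give a short proof of their theorem, in which the level sets of the solution are measured by the volume of their polar bodies. The proof also improves the constant and lowers the exponent to $(n+3)/2$, which is optimal.
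\end{abstract}

\section{Introduction}

Since Talenti's work \cite{Ta76} on the Poisson equation, comparison with a radial problem has been a standard source of sharp a priori bounds. For the Monge-Amp\`ere equation, the comparison is due to Talenti \cite{Ta81} in the plane, where the symmetrization preserves the perimeter of the level sets, and to Tso \cite{Tso} in every dimension, where it preserves their mean width. The setting is as follows.

Throughout the paper, $n\ge2$ and $\Omega\subset\R^n$ is a bounded open convex set. The datum $f:\Omega\times[0,+\infty)\to(0,+\infty)$ is measurable and nonincreasing in the second variable, and $f_0:=f(\cdot,0)$ is integrable. We consider a concave function $u\in C^2(\Omega)\cap C(\overline\Omega)$ with
\begin{equation}\label{MA}
\det(-D^2u)=f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Write $\zeta_{n-1}(\Omega)$ for half the mean width of $\Omega$, and $\Omega^*_{n-1}$ for the centered ball of that radius. Let $v$ be the radial concave solution of
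\begin{equation}\label{MAsym}
\det(-D^2v)=f_0^\#\ \text{ in }\Omega^*_{n-1},\qquad v=0\ \text{ on }\partial\Omega^*_{n-1},
\end{equation}
where the Schwarz rearrangement $f_0^\#$ of $f_0$ is extended by zero. The theorem of Talenti and Tso says that the $(n-1)$-symmetrization of $u$ satisfies $u^\#_{n-1}\le v$ (all definitions are recalled in Section \ref{sec2}).

Quantitative forms of such comparisons are recent; see \cite{ALM} for the Laplacian. For the $k$-Hessian equation with $k<n$, Masiello and Salerno \cite{MS} bounded the deficit from below by the power $(n+5)/2$ of the Hausdorff asymmetry $\aH(\Omega)$. The Monge-Amp\`ere case $k=n$ was settled by Porricelli and Salerno \cite[Theorem 1.1]{PS}, who proved
\begin{equation}\label{PS}
\frac{\|v-u^\#_{n-1}\|_{L^\infty(\Omega^*_{n-1})}}{\|u\|_{L^\infty(\Omega)}}\ge\frac{\gamma_n^{n+2}n^{n-2}}{2^{3n+1}(n+2)^{n+2}}\,\aH(\Omega)^{n(n+2)},
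\end{equation}
where, with $\omega_n$ the volume of the unit ball of $\R^n$,
\[
\gamma_n:=\frac{\omega_{n-1}^n}{n^n\big(\omega_n(4\pi^{n-2})^{\frac1n}+2^{\frac{n-1}n}\omega_{n-1}\big)^n}.
\]
Their proof applies a quantitative H\"older inequality to curvature integrals on each level set. To carry the resulting deficits over to $\Omega$, it then needs an optimized cut-off level, an a priori bound based on John's theorem, and a discussion of three cases.

We avoid all of these steps by changing the way the level sets are measured. For a bounded open convex set $K$, let $(K-z)^o$ be the polar body of $K-z$, and define the \emph{polar radius}
\[
\rho(K):=\sup_{z\in K}\left(\frac{\omega_n}{|(K-z)^o|}\right)^{\frac1n}.
\]
The usual comparison argument works with $\rho$ in place of the larger radius $\zeta_{n-1}$, with no remainder to keep track of. The gap between the two radii of $\Omega$ itself then bounds the deficit from below.

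\begin{theorem}\label{main}
Let $u$ and $v$ solve \eqref{MA} and \eqref{MAsym}, and set $\kappa_n:=n\omega_n/\omega_{n-1}$. Then
\begin{equation}\label{result}
\frac{\|v-u^\#_{n-1}\|_{L^\infty(\Omega^*_{n-1})}}{\|u\|_{L^\infty(\Omega)}}
\ \ge\ \frac{\zeta_{n-1}(\Omega)}{\rho(\Omega)}-1
\ \ge\ \frac1{5^n}\left(\frac{\aH(\Omega)}{\kappa_n}\right)^{\frac{n+3}2}.
\end{equation}
In particular, \eqref{PS} holds.
\end{theorem}

The exponent $(n+3)/2$ cannot be lowered (Remark \ref{sharp}). The quantitative Alexandrov-Bakelman-Pucci estimate of \cite[Corollary 1.2]{PS} improves in the same way.

\begin{corollary}\label{ABP}
If $u$ solves \eqref{MA}, then
\[
\frac{\diam(\Omega)\,\|f_0\|_{L^1(\Omega)}^{1/n}}{2\,\omega_n^{1/n}\,\|u\|_{L^\infty(\Omega)}}-1\ \ge\ \frac1{5^n}\left(\frac{\aH(\Omega)}{\kappa_n}\right)^{\frac{n+3}2}.
\]
\end{corollary}

No stability result is used in the proof. The only substantial geometric input is the classical Blaschke-Santal\'o inequality. It bounds the volume of a level set, a task that Urysohn's inequality performs in Tso's argument.

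Several ingredients come from earlier work. Integrating a differential inequality for a radius of the level sets is the scheme of \cite{Ta81,Tso}. The first step of Lemma \ref{levels} is Alexandrov's touching argument (see \cite[Section 9.1]{GT}) applied between two levels; an infinitesimal form of it appears, as an identity, in \cite[Lemma 4.1]{DMNST}. The second step is the argument behind Firey's dual Brunn-Minkowski inequality \cite{Fi}. The polar volume has been related to the Monge-Amp\`ere energy in \cite{BB}, and to the best constant in the Alexandrov-Bakelman-Pucci estimate in \cite{Po}. In Lemma \ref{geom}, the passage from $L^2$ to $L^\infty$ with exponent $(n+3)/2$ is an estimate of the type proved by Groemer and Schneider \cite{GS}. We derive it from a gradient bound in the style of Fuglede \cite{Fu} and an integration over a spherical cap, a device also used in \cite{PS}.

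\medskip
Section \ref{sec2} fixes the notation, Section \ref{sec3} contains the two lemmas, and Section \ref{sec4} deduces the results from them.

\section{Notation and Preliminaries}\label{sec2}

We write $\av\varphi$ for the mean value of a function $\varphi$ on $\Sph$. In this section $K\subset\R^n$ is a nonempty bounded open convex set. Our reference for convex geometry is \cite{Sch}.

\subsection{Support function and asymmetry}
The support function of $K$ is $h_K(\theta)=\max_{x\in\overline K}x\cdot\theta$, for $\theta\in\Sph$. The mean radius and the Steiner point are
\[
\zeta_{n-1}(K)=\av{h_K},\qquad s(K)=n\av{h_K\,\theta}.
\]
The Steiner point belongs to $K$ and commutes with translations. The Hausdorff asymmetry is the Hausdorff distance from $K$ to the ball with center $s(K)$ and radius $\zeta_{n-1}(K)$, divided by this radius:
\[
\aH(K)=\max_{\Sph}\left|\frac{h_{K-s(K)}}{\zeta_{n-1}(K)}-1\right| .
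\]
For $x,y\in K$ we have $|(x-y)\cdot\theta|\le h_K(\theta)+h_K(-\theta)\le\diam(K)$. Since $\av{|\theta_1|}=2/\kappa_n$, averaging gives
\begin{equation}\label{diam}
2\zeta_{n-1}(K)\le\diam(K)\le\kappa_n\zeta_{n-1}(K).
\end{equation}
In particular $\kappa_n\ge2$. As $0\le h_{K-s(K)}\le\diam(K)$, it follows that
\begin{equation}\label{alphabound}
\aH(K)\le\kappa_n .
\end{equation}

\subsection{The polar radius}
For a positive continuous function $\varphi$ on $\Sph$, put $N(\varphi):=\av{\varphi^{-n}}^{-1/n}$. In polar coordinates,
\begin{equation}\label{star}
\big|\{\lambda\theta:\ \theta\in\Sph,\ 0\le\lambda\varphi(\theta)<1\}\big|=\omega_nN(\varphi)^{-n}.
\end{equation}
Jensen's inequality and Minkowski's inequality for negative exponents give, respectively,
\begin{equation}\label{means}
N(\varphi)\le\av{\varphi^{-1}}^{-1}\le\av\varphi,\qquad N(\varphi+\psi)\ge N(\varphi)+N(\psi).
\end{equation}
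For $\varphi=h_{K-z}$ with $z\in K$, the set in \eqref{star} is the interior of $(K-z)^o$. Hence
\[
\rho(K)=\sup_{z\in K}N(h_{K-z}).
\]
Thus $\rho$ is nondecreasing with respect to inclusion, and $\rho(K)\le\zeta_{n-1}(K)$ by \eqref{means}. The Blaschke-Santal\'o inequality (see \cite{MP} or \cite[Section 10.5]{Sch}) states that $|K|\,|(K-z)^o|\le\omega_n^2$ for some $z\in K$. Therefore
\begin{equation}\label{BS}
|K|\le\omega_n\rho(K)^n .
\end{equation}

\subsection{Symmetrization}
Set $M:=\|u\|_{L^\infty(\Omega)}$ and $R:=\zeta_{n-1}(\Omega)$. By concavity $u\ge0$, and $M>0$ because $f>0$. For $0\le t<M$ the set $\Omega_t:=\{x\in\Omega:u(x)>t\}$ is open, convex and nonempty. The $(n-1)$-symmetrization of $u$ is
\[
u^\#_{n-1}(x)=\sup\{t\in[0,M):\ \zeta_{n-1}(\Omega_t)>|x|\},\qquad |x|<R .
\]
Let $f_0^*$ be the decreasing rearrangement of $f_0$, extended by zero beyond $|\Omega|$, so that $f_0^\#(x)=f_0^*(\omega_n|x|^n)$. For $r\ge0$ define
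\[
g(r):=\left(\frac1{\omega_n}\int_0^{\omega_nr^n}f_0^*(\sigma)\,d\sigma\right)^{\frac1n},\qquad G(r):=\int_0^rg(\sigma)\,d\sigma .
\]
The function $g$ is continuous and nondecreasing, so $G$ is convex and of class $C^1$. The solution of \eqref{MAsym} is $v(x)=G(R)-G(|x|)$ (see \cite{Tso}). Since $v$ is continuous and $u^\#_{n-1}\le M$,
\begin{equation}\label{origin}
\|v-u^\#_{n-1}\|_{L^\infty(\Omega^*_{n-1})}\ge v(0)-M=G(R)-M .
\end{equation}

\section{Useful Lemmas}\label{sec3}

The first lemma is the only place where the equation is used.

\begin{lemma}\label{levels}
For $0<t<\tau<M$,
\[
\tau-t\le g(\rho(\Omega_t))\,\big(\rho(\Omega_t)-\rho(\Omega_\tau)\big).
\]
\end{lemma}

\begin{proof}
The function $\varphi:=h_{\Omega_t}-h_{\Omega_\tau}$ is positive, because $\overline{\Omega_\tau}$ is a compact subset of $\Omega_t$.

\smallskip
\noindent\emph{Step 1: $\tau-t\le g(\rho(\Omega_t))\,N(\varphi)$.} Let $\theta\in\Sph$ and $0\le\lambda\varphi(\theta)<\tau-t$. The function $w(x):=u(x)+\lambda\theta\cdot x$ satisfies
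\[
\max_{\partial\Omega_t}w\le t+\lambda h_{\Omega_t}(\theta)<\tau+\lambda h_{\Omega_\tau}(\theta)\le\max_{\overline{\Omega_\tau}}w .
\]
So $w$ has a maximum point inside $\Omega_t$, and there $-\nabla u=\lambda\theta$. Consequently
\[
\omega_n\left(\frac{\tau-t}{N(\varphi)}\right)^n\le|\nabla u(\Omega_t)|\le\int_{\Omega_t}\det(-D^2u)\,dx\le\int_0^{|\Omega_t|}f_0^*(\sigma)\,d\sigma\le\omega_n\,g(\rho(\Omega_t))^n .
\]
The first inequality follows from \eqref{star} and the second from the area formula. The third follows from $f(x,u)\le f_0(x)$ and the Hardy-Littlewood inequality, and the last from \eqref{BS}.

\smallskip
\noindent\emph{Step 2: $N(\varphi)\le\rho(\Omega_t)-\rho(\Omega_\tau)$.} For $z\in\Omega_\tau$ we have $h_{\Omega_t-z}=h_{\Omega_\tau-z}+\varphi$. By \eqref{means},
\[
\rho(\Omega_t)\ge N(h_{\Omega_t-z})\ge N(h_{\Omega_\tau-z})+N(\varphi),
\]
and it suffices to take the supremum over $z$.
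\end{proof}

The second lemma concerns the domain alone.

\begin{lemma}\label{geom}
Every nonempty bounded open convex set $\Omega\subset\R^n$ satisfies
\[
\frac{\zeta_{n-1}(\Omega)}{\rho(\Omega)}-1\ge\frac1{5^n}\left(\frac{\aH(\Omega)}{\kappa_n}\right)^{\frac{n+3}2}.
\]
\end{lemma}

\begin{proof}
Both sides are invariant under translations and dilations, so we assume $s(\Omega)=0$ and $\zeta_{n-1}(\Omega)=1$. Write $h=h_\Omega$, $\alpha=\aH(\Omega)=\max|h-1|$ and $\kappa=\kappa_n$. By \eqref{diam}, $\diam(\Omega)\le\kappa$.

\smallskip
\noindent\emph{Step 1: an $L^2$ bound.} Let $z\in\Omega$ and $k(\theta):=h_{\Omega-z}(\theta)=h(\theta)-z\cdot\theta$. Then $0<k\le\kappa$ and $\av k=1$. By \eqref{means},
\[
\frac1{N(k)}-1\ge\av{k^{-1}}-1=\Big\langle\frac{(k-1)^2}k\Big\rangle\ge\frac{\av{(k-1)^2}}\kappa\ge\frac{\av{(h-1)^2}}\kappa .
\]
The last inequality holds because $s(\Omega)=0$ makes $h-1$ orthogonal to linear functions. Taking the infimum over $z$, we obtain
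\begin{equation}\label{L2}
\frac1{\rho(\Omega)}-1\ge\frac{\av{(h-1)^2}}\kappa .
\end{equation}

\smallskip
\noindent\emph{Step 2: from $L^2$ to $L^\infty$.} Given $\theta\in\Sph$, choose $x\in\overline\Omega$ with $x\cdot\theta=h(\theta)$. The linear function $\xi\mapsto x\cdot\xi$ touches $h$ from below at $\theta$. Hence the derivative of $h$ at $\theta$ along a great circle with unit tangent $e\perp\theta$, when it exists, equals $x\cdot e$. Since $1-\alpha\le h(\theta)\le|x|\le\min\{1+\alpha,\kappa\}$ and $h(\theta)\ge0$,
\[
(x\cdot e)^2\le|x|^2-h(\theta)^2=\big(|x|-h(\theta)\big)\big(|x|+h(\theta)\big)\le4\kappa\alpha .
\]
So the Lipschitz function $h$ has Lipschitz constant at most $2\sqrt{\kappa\alpha}$ for the geodesic distance. It follows that $|h-1|\ge\alpha/2$ on the cap of geodesic radius $\beta:=\frac14\sqrt{\alpha/\kappa}$ around a maximum point of $|h-1|$.

By \eqref{alphabound} we have $\beta\le\frac14$, so $\sin\beta\ge\frac45\beta$. The cap projects orthogonally onto an $(n-1)$-dimensional ball of radius $\sin\beta$, so it covers a fraction at least $(\sin\beta)^{n-1}/\kappa$ of the sphere. Therefore
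\[
\frac{\av{(h-1)^2}}\kappa\ge\frac{\alpha^2}{4\kappa^2}\left(\frac15\sqrt{\frac\alpha\kappa}\right)^{n-1}\ge\frac1{5^n}\left(\frac\alpha\kappa\right)^{\frac{n+3}2}.
\]
Together with \eqref{L2}, this proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
The function $r(t):=\rho(\Omega_t)$ is nonincreasing on $(0,M)$, hence differentiable almost everywhere. Divide the inequality of Lemma \ref{levels} by $\tau-t$ and let $\tau\downarrow t$. This gives
\[
1\le-g(r(t))\,r'(t)=-(G\circ r)'(t)\qquad\text{for a.e. }t\in(0,M).
\]
The function $G\circ r$ is nonincreasing and takes values in $[0,G(\rho(\Omega))]$, so the integral of $-(G\circ r)'$ over $(0,M)$ is at most $G(\rho(\Omega))$. Since $G$ is convex, $G(0)=0$ and $\rho(\Omega)\le R$, we conclude that
\begin{equation}\label{key}
M\le G(\rho(\Omega))\le\frac{\rho(\Omega)}R\,G(R).
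\end{equation}
With \eqref{origin}, this is the first inequality in \eqref{result}. The second is Lemma \ref{geom}.

It remains to deduce \eqref{PS}. The definition of $\gamma_n$ shows that $\gamma_n\le\kappa_n^{-n}$, and clearly $n^{n-2}\le(n+2)^{n+2}$. So the right-hand side of \eqref{PS} is at most $8^{-n}(\aH(\Omega)/\kappa_n)^{n(n+2)}$. By \eqref{alphabound}, this does not exceed the last term of \eqref{result}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ABP}]
By \eqref{diam},
\[
G(R)\le R\,g(R)\le\frac{\diam(\Omega)}{2\,\omega_n^{1/n}}\,\|f_0\|_{L^1(\Omega)}^{1/n}.
\]
Now apply \eqref{key} and Lemma \ref{geom}.
\end{proof}

The following example is not needed for the proofs above.

\begin{remark}[Optimality of the exponent]\label{sharp}
We first bound the deficit from above. By concavity, $\Omega_t$ contains a translate of $(1-t/M)\Omega$, so $u^\#_{n-1}(x)\ge M(1-|x|/R)$. Also $v(x)\le(R-|x|)\,g(R)$. Since $u^\#_{n-1}\le v$ by \cite{Tso},
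\begin{equation}\label{upper}
\frac{\|v-u^\#_{n-1}\|_{L^\infty(\Omega^*_{n-1})}}{M}\le\frac RM\left(\frac{\|f_0\|_{L^1(\Omega)}}{\omega_n}\right)^{\frac1n}-1 .
\end{equation}

Let $K\ni0$ be a bounded open convex set with Minkowski functional $p$, and let $\eta_\delta$ be a standard even mollifier. The function $u_\delta:=1-p*\eta_\delta-\delta|x|^2$ solves \eqref{MA} in $\Omega^\delta:=\{u_\delta>0\}\subset K$, with datum $f_\delta:=\det(-D^2u_\delta)>0$. As $\delta\to0$, we have $\max u_\delta\to1$ and $\Omega^\delta\to K$ in the Hausdorff distance, hence $\aH(\Omega^\delta)\to\aH(K)$. Since $\nabla p\in K^o$ almost everywhere, $-\nabla u_\delta$ maps $\Omega^\delta$ injectively into $K^o+2\delta K$. So $\|f_\delta\|_{L^1(\Omega^\delta)}\le|K^o|+o(1)$, and by \eqref{upper} the deficit of $u_\delta$ is at most $\av{h_K}/N(h_K)-1+o(1)$.

Now let $K$ be the interior of the convex hull of the unit ball and the point $(1+\varepsilon)e_1$, with $0<\varepsilon\le1$. Then $h_K=1+\psi$, where $0\le\psi\le\varepsilon$ and $\psi$ vanishes outside a cap of radius $O(\sqrt\varepsilon)$. From $(1+\psi)^{-n}\le1-n\psi+\frac{n(n+1)}2\psi^2$ we get
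\[
\frac{\av{h_K}}{N(h_K)}\le\big(1+\av\psi\big)\Big(1-\av\psi+\frac{n+1}2\av{\psi^2}\Big)\le1+(n+1)\av{\psi^2}=1+O\big(\varepsilon^{\frac{n+3}2}\big).
\]
On the other hand, $K$ has widths $2+\varepsilon$ and $2$ in the directions $e_1$ and $e_2$. Hence $4\zeta_{n-1}(K)\aH(K)\ge\varepsilon$, and so $\aH(K)\ge\varepsilon/8$. Letting $\delta\to0$ and then $\varepsilon\to0$, we see that the deficit has no lower bound of the form $c_n\aH(\Omega)^q$ with $c_n>0$ and $0<q<(n+3)/2$.
\end{remark}

\end{document}
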